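# Brane Worlds of Arbitrary Warp Geometry: The Randall–Sundrum Models as Sharp Bounds on Newtonian Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the corrections to Newton's law in $\mathbb Z_2$-symmetric five-dimensional brane worlds whose bulk obeys the null energy condition. Once the two Planck masses and the tension of our brane are fixed, the Kaluza–Klein graviton correction lies, at every distance, between those of Randall–Sundrum models I and II. Neither bound can be improved. For compact models with any number of bulk scalars and arbitrary backreaction, two exact sum rules control the scalar force and give two-sided bounds on the complete Newtonian potential. Model I also maximizes every Kaluza–Klein graviton mass.

## 1 Introduction

Two models by Randall and Sundrum (RS) are the prototypes of a warped extra dimension. RS I [1] relates the electroweak scale to the Planck scale by an exponential warp factor. RS II [2] recovers Newton's law with an infinite extra dimension, up to a relative correction of order $1/(k^2r^2)$, where $1/k$ is the anti-de Sitter radius. Both results are worked out in the review [3]. They assume an exactly anti-de Sitter bulk, whereas the fields that stabilize the extra dimension [4, 5] deform the geometry, possibly by a large amount.

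For RS II, the coefficient of the correction is known to be $2/3$ [6], and the potential is known at all distances [7]. For other warp factors, the long-distance falloff has been related to the asymptotic geometry [8, 9]. The scalar fluctuations of stabilized models and their couplings were analyzed in [10–12], and sum rules for scattering amplitudes were found in [13].

General inequalities have concentrated on masses. Energy conditions bound the Kaluza–Klein (KK) graviton masses [14]. The lightest scalar mass is bounded by the first KK graviton mass [15], with stronger bounds in particular families of models [16]. A bound on masses does not bound the force, which depends on the couplings of the whole tower.

Here we bound the force itself. Let $M_*$ be the five-dimensional Planck mass and $\sigma$ the tension of our brane, and set

$$
\ell=\frac{M_{\rm Planck}^2}{M_*^3},\qquad \tau=\frac{4\pi\sigma\ell}{3M_*^3}. \tag{1.1}
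$$

The null energy condition implies $\tau\le1$, with equality only for RS II. For $\tau<1$ we prove that the KK graviton correction $\Delta(r)$ obeys

$$
\Delta_{\rm I}(r)\le\Delta(r)<\Delta_{\rm II}(r)<\frac{\ell^2}{2r^2}\qquad\text{for all } r>0. \tag{1.2}
$$

Here $\Delta_{\rm I}$ belongs to RS I with the same $\ell$ and $\tau$, and $\Delta_{\rm II}$ to RS II with the same $\ell$. An asymptotic estimate for one geometry thus becomes an inequality for all these geometries at all distances. The corresponding result for the full Newtonian potential is Eq. (4.12). To our knowledge both inequalities are new.

Section 2 specifies the models. Section 3 introduces a coordinate in which the RS warp factors are the chord and the tangent of a concave function. Subsections 4.1, 4.2 and 4.3 treat graviton exchange, the Newtonian potential and the gauge hierarchy, and section 5 concludes. Quoted mathematical results and detailed derivations are in the appendices.

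## 2 Setup

We use the signature $(-,+,+,+,+)$ and the background

$$
ds^2=a(Z)\,\eta_{\mu\nu}dx^\mu dx^\nu+dZ^2,\qquad a=e^{2A},\qquad k=-A', \tag{2.1}
$$

which is symmetric under $Z\to-Z$. A prime denotes $d/dZ$, and $Z$ runs from $0$ to $d\le\infty$. Our brane is at $Z=0$, and $a(0)=1$, so all scales are those measured on it. Matter on this brane couples only to the induced metric.

With $\kappa^2=8\pi/M_*^3$, the junction condition and the reduction of the Einstein action give

$$
\sigma=\frac{6k_0}{\kappa^2},\qquad \ell=2\int_0^d a\,dZ,\qquad G_{\rm N}=\frac1{M_{\rm Planck}^2}=\frac{\kappa^2}{8\pi\ell}, \tag{2.2}
$$

where $k_0=k(0^+)$. Hence $\tau=k_0\ell$.

The null energy condition in the bulk is equivalent to $A''\le0$ [17]. We call a geometry *admissible* if $A$ is continuous and concave on $[0,d)$, and $k_0$ and $\ell$ are finite. This allows an infinite extra dimension, a singular end, and additional positive-tension branes in the bulk. The tension $\sigma$ may have either sign.

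Whatever matter supports the background, the spin-2 modes satisfy [8]

$$
-(a^2\psi')'=m^2a\,\psi,\qquad \psi'(0)=\psi'(d)=0 . \tag{2.3}
$$

At a singular or infinite end, the boundary condition is defined by removing a regulator brane (Appendix B). We normalize the modes by $(2/\ell)\int_0^d a\psi_n^2\,dZ=1$, so that the massless mode is $\psi_0=1$, and define

$$
\Delta(r)=\sum_{n\ge1}\psi_n(0)^2e^{-m_nr}. \tag{2.4}
$$

For a continuous spectrum, such sums are integrals over the spectral measure.

The scalar force does depend on the bulk matter. To study it we take any number of scalars $\phi=(\phi_1,\dots,\phi_N)$, with the action

$$
S=\frac1{\kappa^2}\int\! d^5x\sqrt{-g}\Big[\frac R2-\frac32(\partial\phi)^2-3V(\phi)\Big]
-\frac6{\kappa^2}\int_{Z=0}\!\!\sqrt{-\gamma}\,U_0(\phi)+\frac6{\kappa^2}\int_{Z=d}\!\!\sqrt{-\gamma}\,U_d(\phi)+S_{\rm matter}. \tag{2.5}
$$

Here $\gamma$ is the induced metric, and $V,U_0,U_d$ are arbitrary smooth functions. The background equations are

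$$
k'=|\phi'|^2,\qquad V=\tfrac12|\phi'|^2-2k^2,\qquad \phi''-4k\phi'=\nabla V, \tag{2.6}
$$

with $k=U_b$ and $\phi'=\nabla U_b$ at $Z=b\in\{0,d\}$.

A *regular model* is a solution that is smooth on a finite interval $[0,d]$ and has no tachyon. Its geometry is admissible by Eq. (2.6). It is *stabilized* if it also has no massless scalar.

## 3 Geometry of a General Brane World

### 3.1 Volume coordinate

To compare geometries with equal Planck masses, we label a point by the fraction of $M_{\rm Planck}^2$ accumulated up to it:

$$
s=\frac2\ell\int_0^Z a\,dZ\in[0,1). \tag{3.1}
$$

A dot denotes $d/ds$. Since $\dot a=-\ell k$ and $k$ is nondecreasing, $a(s)$ is a positive concave function with $a(0)=1$ and $\dot a(0)=-\tau$. Eq. (2.3) becomes

$$
-\frac{d}{ds}\Big(\frac{\dot\psi}{\rho}\Big)=m^2\psi,\qquad \rho=\frac{\ell^2}{4a^3},\qquad \int_0^1\psi^2ds=1 . \tag{3.2}
$$

All geometries now share the same interval and the same norm.

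### 3.2 Randall–Sundrum II as the chord

For $s<c<1$, concavity and positivity give $a(s)\ge1-s/c$. Letting $c\to1$, we obtain

$$
a(s)\ge a_{\rm II}(s)=1-s . \tag{3.3}
$$

The profile $a_{\rm II}$ has constant $k=1/\ell$ and $d=\infty$. It is RS II.

### 3.3 Randall–Sundrum I as the tangent

A concave function lies below its tangent, so

$$
a(s)\le a_{\rm I}(s)=1-\tau s . \tag{3.4}
$$

Eqs. (3.3) and (3.4) imply $\tau\le1$, and $\tau=1$ forces RS II. From now on $\tau<1$.

The profile $a_{\rm I}$ has constant $k=k_0$ and ends on a second brane, at which $e^{-2k_0d}=1-\tau$. It is RS I. We live on its negative-tension brane if $\tau<0$, and on its positive-tension brane if $\tau>0$. The case $\tau=0$ is the flat orbifold.

At fixed $\ell$ and $\tau$, the chord is approached by the profiles

$$
a_\epsilon(s)=1-s+(1-\tau)\int_0^s e^{-s'/\epsilon}ds',\qquad \epsilon>0 . \tag{3.5}
$$

They are smooth and positive on $[0,1]$, with $\ddot a_\epsilon<0$ and $\dot a_\epsilon(0)=-\tau$. They decrease uniformly to $a_{\rm II}$ as $\epsilon\to0$.

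## 4 Physical Implication of the Geometric Bounds

### 4.1 Graviton exchange between models I and II

We introduce the heat kernel on our brane and its Laplace transform, the brane-to-brane propagator:

$$
\Theta(t)=\sum_{n\ge0}\psi_n(0)^2e^{-m_n^2t},\qquad
D(\lambda)=\sum_{n\ge0}\frac{\psi_n(0)^2}{\lambda+m_n^2}. \tag{4.1}
$$

Take two profiles $a_1\le a_2$ with the same $\ell$. A variational argument gives $D_1\ge D_2$. This does not order the potentials, because the Fourier transform of a positive function can change sign.

Appendix B proves the stronger statement

$$
\Theta_1(t)\ge\Theta_2(t)\qquad\text{for all }t>0, \tag{4.2}
$$

where the two functions are identical only if $a_1=a_2$. Now

$$
e^{-mr}=\int_0^\infty w_r(t)\,e^{-m^2t}dt,\qquad w_r(t)=\frac{r\,e^{-r^2/4t}}{\sqrt{4\pi t^3}}>0 . \tag{4.3}
$$

The massless mode contributes equally to both kernels, so

$$
\Delta_1(r)-\Delta_2(r)=\int_0^\infty w_r(t)\,[\Theta_1(t)-\Theta_2(t)]\,dt . \tag{4.4}
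$$

This is strictly positive unless $a_1=a_2$. With Eqs. (3.3) and (3.4), we conclude that **every admissible geometry with $\tau<1$ satisfies**

$$
\boxed{\ \Delta_{\rm I}(r)\le\Delta(r)<\Delta_{\rm II}(r)\qquad\text{for all }r>0.\ } \tag{4.5}
$$

Equality at a single distance forces the geometry to be RS I. Appendix B also shows that $\Delta\to\Delta_{\rm II}$ along the family (3.5). Both bounds are therefore optimal for each $\ell$, $\tau$ and $r$.

The same ordering holds for the correction $(1-r\partial_r)\Delta$ to the force, because $(1-r\partial_r)w_r=(r^2/2t)\,w_r>0$.

The bounds can be made elementary. For RS II it is known that [7]

$$
\Delta_{\rm II}(r)=\frac2{\pi^2}\int_0^\infty\frac{e^{-xr/\ell}\,dx}{x\,[J_1(x)^2+Y_1(x)^2]}, \tag{4.6}
$$

and Eq. (A.1) bounds the integrand. For $\sigma\ge0$ we have $a\le1$, and the flat profile $a=1$ has $m_n=2\pi n/\ell$ and $\psi_n(0)^2=2$. Hence

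$$
\Delta(r)<\min\Big(\frac{\ell}{\pi r},\frac{\ell^2}{2r^2}\Big)\quad\text{for any }\sigma,\qquad
\Delta(r)\ge\frac{2}{e^{2\pi r/\ell}-1}\quad\text{for }\sigma\ge0 . \tag{4.7}
$$

The energy condition cannot be dropped. The profile $a=(1-s)^2$ violates it, and by Eq. (4.4) it has $\Delta>\Delta_{\rm II}$ at every distance.

### 4.2 Newtonian gravity from a general stabilized model

We place a point mass $M$ on our brane in a regular model, and write the induced metric as $-(1+2\Phi)dt^2+(1-2\Psi)d\mathbf x^2$. Appendix C solves the linearized equations, including the bending of the brane. The result is

$$
\Phi=-\frac{G_{\rm N}M}{r}\Big[1+\frac43\Delta+\Sigma\Big],\qquad
\Psi=-\frac{G_{\rm N}M}{r}\Big[1+\frac23\Delta-\Sigma\Big],\qquad
\Sigma(r)=\sum_j\alpha_je^{-\mu_jr}. \tag{4.8}
$$

The sum runs over the radion and all other scalar modes, with masses $\mu_j$ and strengths $\alpha_j\ge0$. The scalars cancel in $\Phi+\Psi$, so Eq. (4.5) directly bounds the potential that deflects light.

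The individual $\alpha_j$ and $\mu_j$ depend on the whole bulk. Appendix C shows that two of their moments are much simpler:

$$
\sum_j\alpha_j=\frac{1-\tau}{3},\qquad \sum_j\alpha_j\mu_j^2=\frac{1-\tau}{3}\,\bar\mu^2, \tag{4.9}
$$

$$
\bar\mu^2=\frac{\ell}{1-\tau}\,\nabla U_0\cdot\nabla\Big(\frac12|\nabla U_0|^2-2U_0^2-V\Big)\Big|_{\phi(0)} . \tag{4.10}
$$

Apart from $\ell$, only quantities evaluated on our brane appear. For RS I the first sum is $e^{-2k_0d}/3$, the strength of the massless radion found in [6]. At fixed $\tau$, stabilization can only redistribute this strength among the modes. For one bulk scalar, the first rule is implicit in the recovery of Einstein gravity in [10].

The function $x\mapsto e^{-r\sqrt x}$ is convex on $x\ge0$. Jensen's inequality and Eq. (4.9) therefore give

$$
\frac{1-\tau}{3}\,e^{-\bar\mu r}\le\Sigma(r)\le\frac{1-\tau}{3}\,e^{-\mu_1r}, \tag{4.11}
$$

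where $\mu_1\ge0$ is the lowest scalar mass.

Let $\Delta_{\rm N}=\frac43\Delta+\Sigma$ be the complete relative correction to Newton's potential. Combining Eqs. (4.5) and (4.11), **every regular model satisfies, for all $r>0$,**

$$
\boxed{\ \frac43\Delta_{\rm I}(r)+\frac{1-\tau}{3}\,e^{-\bar\mu r}\ \le\ \Delta_{\rm N}(r)\ <\ \frac43\Delta_{\rm II}(r)+\frac{1-\tau}{3}.\ } \tag{4.12}
$$

The lower bound is attained exactly when the geometry is RS I, in which case $\phi'=0$ and $\bar\mu=0$. We do not claim that it is optimal for a prescribed $\bar\mu>0$. The upper bound is the exact supremum at fixed $\ell$, $\tau$ and $r$, even among stabilized models with one scalar. Models approaching it are constructed at the end of Appendix C.

Keeping $\mu_1$ and using Eq. (4.7), we obtain the simpler form

$$
0<\Delta_{\rm N}(r)<\frac{2\ell^2}{3r^2}+\frac{1-\tau}{3}\,e^{-\mu_1r}. \tag{4.13}
$$

The long-distance RS II term of [6] is thus an upper bound on the graviton part at every distance.

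In the other direction, suppose that $\sigma\ge0$ and that $\Delta_{\rm N}(r)\le\delta$ at one distance $r$. Then Eq. (4.7) gives

$$
M_*^3>\frac{M_{\rm Planck}^2}{2\pi r}\,\ln\Big(1+\frac{8}{3\delta}\Big), \tag{4.14}
$$

whatever the warp factor and the stabilizing potentials.

### 4.3 Gauge hierarchy from a general warp factor

By Eq. (3.4), the quadratic form $\int\dot\psi^2\rho^{-1}ds$ of any admissible geometry is at most that of RS I, and its domain contains that of RS I. The norms are the same. The min–max principle gives

$$
m_n\le m_n^{\rm I}\qquad\text{for every }n. \tag{4.15}
$$

If there is a continuum, $m_n^2$ denotes the corresponding min–max value. For $\sigma\ge0$, comparison with the flat profile gives $m_n\le2\pi nM_*^3/M_{\rm Planck}^2$. A TeV-scale $M_*$ with TeV-scale KK gravitons therefore requires $\sigma<0$.

For $\sigma<0$, set $z_2=1/|k_0|$ and $z_1=z_2(1+|\tau|)^{-1/2}$. The RS I masses solve $J_1(mz_1)Y_1(mz_2)=J_1(mz_2)Y_1(mz_1)$ [10]. Their squares are the Dirichlet eigenvalues of $-\partial_z^2+3/(4z^2)$ on $(z_1,z_2)$. Shifting the interval to $(0,z_2-z_1)$ raises the potential, so

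$$
m_n\le m_n^{\rm I}\le\frac{j_n\,|k_0|}{1-(1+|\tau|)^{-1/2}}, \tag{4.16}
$$

where $j_n$ is the $n$th positive zero of $J_1$.

When $M_*$ and $|k_0|$ are of order a TeV, $|\tau|\sim10^{32}$. No admissible bulk can then raise the first KK graviton above approximately $3.83\,|k_0|$.

Finally, $d=(\ell/2)\int_0^1ds/a$ is smallest for $a=a_{\rm I}$. For a given hierarchy and tension, RS I thus has the shortest extra dimension, the heaviest KK gravitons and the weakest KK graviton force.

## 5 Concluding Remarks

The two RS models are the extreme cases allowed by the null energy condition. They enclose the KK graviton force of every admissible geometry at every distance. Together with two sum rules, they also bound the complete Newtonian potential of every regular model.

Our results concern linearized, two-derivative Einstein gravity, with matter at a $\mathbb Z_2$ fixed point and no brane curvature terms. The graviton bounds include singular and noncompact geometries. The scalar sum rules were proved for regular models, although the resulting bounds are uniform in the position of the second brane. Asymmetric branes, curved branes and higher codimension remain open.

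## A Notation and Quoted Results

We set $\hbar=c=1$. The symbols $\nabla$ and $\mathrm{Hess}$ refer to field space, and $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu$.

A function $f$ on $(0,\infty)$ is *completely monotone* if $(-\partial_\lambda)^nf\ge0$ for all $n\ge0$. By Bernstein's theorem, this holds exactly when $f$ is the Laplace transform of a positive measure, and that measure is unique. Finite pointwise limits of completely monotone functions are completely monotone [18].

Let $N_\nu=J_\nu^2+Y_\nu^2$. On $x>0$, $N_0$ is strictly decreasing, and $xN_1$ decreases strictly to $2/\pi$ [19]. The Bessel recurrences give $(x^2N_1)'=-x^2N_0'>0$, and $x^2N_1\to4/\pi^2$ as $x\to0$. Therefore

$$
\frac1{xN_1(x)}<\min\Big(\frac\pi2,\frac{\pi^2x}{4}\Big). \tag{A.1}
$$

## B Comparison of Two Warp Factors

Here we prove Eq. (4.2) for any two continuous positive profiles $a_1\le a_2$ on $[0,1)$. The statement is in the spirit of the heat kernel comparisons of Riemannian geometry [20]. The flux variable used below is that of Krein's dual string [21].

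The operator (3.2) is defined by the form $\int_0^1\dot\psi^2\rho^{-1}ds$, on all locally absolutely continuous $\psi\in L^2(0,1)$ for which it is finite. Its kernel consists of the constants. For $\lambda>0$,

$$
\frac1{D(\lambda)}=\min_{\psi(0)=1}E[\psi],\qquad E[\psi]=\int_0^1\Big(\frac{\dot\psi^2}{\rho}+\lambda\psi^2\Big)ds . \tag{B.1}
$$

**Comparison with a regulator brane.** We first cut the interval at $s=c<1$. The propagator is then $D^c=\psi(0)$, where

$$
\frac{d}{ds}\Big(\frac{\dot\psi}{\rho}\Big)=\lambda\psi,\qquad -\frac{\dot\psi(0)}{\rho(0)}=1,\qquad\dot\psi(c)=0 .
$$

The flux $g=-\dot\psi/\rho$ satisfies $\dot g=-\lambda\psi$, and hence

$$
\ddot g=\lambda\rho g,\qquad g(0)=1,\qquad g(c)=0,\qquad D^c=-\dot g(0)/\lambda . \tag{B.2}
$$

Integrating $\frac{d}{ds}(\dot g_1g_2-g_1\dot g_2)=\lambda(\rho_1-\rho_2)g_1g_2$ gives

$$
D_1^c(\lambda)-D_2^c(\lambda)=\int_0^c(\rho_1-\rho_2)\,g_1g_2\,ds . \tag{B.3}
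$$

The maximum principle gives $g\ge0$. For $n\ge1$, the function $g^{(n)}=(-\partial_\lambda)^ng$ vanishes at both ends and obeys

$$
(-\partial_s^2+\lambda\rho)\,g^{(n)}=n\rho\,g^{(n-1)} . \tag{B.4}
$$

By induction and the maximum principle, every $g^{(n)}$ is nonnegative. Since $\rho_1\ge\rho_2$, the Leibniz rule applied to Eq. (B.3) shows that $D_1^c-D_2^c$ is completely monotone.

**Removal of the regulator.** The number $1/D^c$ is the minimum (B.1) with the integral restricted to $[0,c]$. It increases with $c$ and is at most $1/D$.

As $c\to1$, the minimizers are therefore bounded in $H^1(0,c')$ for each $c'<1$. A diagonal subsequence converges weakly on all these intervals, and its limit has $\psi(0)=1$. Lower semicontinuity gives $E[\psi]\le\lim 1/D^c$. Hence $D^c\to D$.

It follows that $D_1-D_2$ is completely monotone. It is also the Laplace transform of the continuous function $\Theta_1-\Theta_2$. Bernstein's theorem and uniqueness of the Laplace transform give Eq. (4.2).

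**Strictness.** If $a_1\ne a_2$, then $\rho_1>\rho_2$ on some interval. The minimizer $\psi$ of $E_2$ cannot be constant on that interval. If it were, its differential equation would make it vanish there, and hence everywhere. Thus $E_1[\psi]<E_2[\psi]$, so $D_1>D_2$ and $\Theta_1\not\equiv\Theta_2$.

**Approach to RS II.** Let $\psi$ minimize $E_{\rm II}$. Truncating a function to the range $[0,1]$ does not raise $E$, so $0\le\psi\le1$. Using $\psi(\min(s,c))$ as a trial function for the profile (3.5), we find

$$
\frac1{D_{\rm II}}\le\lim_{\epsilon\to0}\frac1{D_\epsilon}\le\frac1{D_{\rm II}}+\lambda(1-c). \tag{B.5}
$$

Letting $c\to1$ gives $D_\epsilon\to D_{\rm II}$.

By Eq. (4.2), $\Theta_\epsilon$ increases as $\epsilon$ decreases, and it stays below $\Theta_{\rm II}$. Its limit has the same Laplace transform as $\Theta_{\rm II}$, so the two agree almost everywhere. Monotone convergence and Eq. (4.3) give $\Delta_\epsilon(r)\to\Delta_{\rm II}(r)$.

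## C Small Fluctuations and the Sum Rules

**Field equations.** We perturb a regular model by $\phi\to\phi+\chi$ and

$$
ds^2=a\,[(1-2F)\eta_{\mu\nu}+h_{\mu\nu}]\,dx^\mu dx^\nu+(1+4F)\,dZ^2, \tag{C.1}
$$

with $h_{\mu\nu}$ transverse and traceless. The bulk equations are Eqs. (4.4) and (5.2)–(5.4) of [12]. In our normalization they are $(a^2h_{\mu\nu}')'+a\Box h_{\mu\nu}=0$, the constraint

$$
(aF)'=a\,\phi'\cdot\chi, \tag{C.2}
$$

and

$$
\begin{aligned}
a^{-1}\Box F&=F''-2kF'-2\phi'\cdot\chi',\\
a^{-1}\Box\chi&=-\chi''+4k\chi'+6F'\phi'+4F\nabla V+(\mathrm{Hess}\,V)\chi .
\end{aligned} \tag{C.3}
$$

Define $u=(F,\chi)$, $P=\chi'-2F\phi'$ and the symmetric matrix $\mathsf M=\mathrm{Hess}\,V+4\phi'\phi'^{\,T}$. Using Eqs. (2.6) and (C.2), we can write Eq. (C.3) as $\Box u=\mathcal Hu$, where

$$
\mathcal Hu=a\,\Big(\phi''\cdot\chi-\phi'\cdot P,\ \ -a^{-2}(a^2P)'+2F\phi''+\mathsf M\chi\Big). \tag{C.4}
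$$

Differentiating the last equation of (2.6) gives

$$
(a^2\phi'')'=a^2\,\mathsf M\phi' . \tag{C.5}
$$

Substitution of this identity shows that $\mathcal Hu$ always satisfies the constraint (C.2).

**Junction conditions.** A source displaces our brane to $Z=\xi(x)$ [6, 10]. Its extrinsic curvature is

$$
K^\mu{}_\nu=-(k+\xi k'+F'-2kF)\,\delta^\mu_\nu+\tfrac12h'^\mu{}_\nu-\partial^\mu\partial_\nu\xi .
$$

The Israel condition equates this to $-U_0\delta^\mu_\nu-\frac{\kappa^2}2(T^\mu{}_\nu-\frac13\delta^\mu_\nu T)$, with $U_0$ evaluated at $\phi+\chi+\xi\phi'$. By Eqs. (2.6) and (C.2), the first terms on the two sides agree. What remains, together with its trace, is

$$
h_{\mu\nu}'(0)=2\partial_\mu\partial_\nu\xi-\kappa^2\big(T_{\mu\nu}-\tfrac13\eta_{\mu\nu}T\big),\qquad \Box\xi=-\frac{\kappa^2}6T . \tag{C.6}
$$

The second brane carries no source and is not displaced, so $h_{\mu\nu}'(d)=0$. With $B_b=\mathrm{Hess}\,U_b$, the scalar junction conditions are

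$$
P+\xi\phi''=B_0(\chi+\xi\phi')\quad\text{at }Z=0,\qquad P=B_d\,\chi\quad\text{at }Z=d. \tag{C.7}
$$

**Scalar modes.** Let $\mathfrak h$ be the Hilbert space of square-integrable pairs obeying Eq. (C.2), with

$$
\langle\tilde u,u\rangle=\int_0^d a\,(2\tilde FF+\tilde\chi\cdot\chi)\,dZ . \tag{C.8}
$$

For one scalar, this is the norm found in [11], up to a constant. An integration by parts gives

$$
\langle\tilde u,\mathcal Hu\rangle=Q(\tilde u,u)-\big[a^2\tilde\chi\cdot(P-B\chi)\big]_0^d, \tag{C.9}
$$

$$
Q(\tilde u,u)=\int_0^da^2\big[\tilde P\cdot P+2\phi''\cdot(\tilde F\chi+F\tilde\chi)+\tilde\chi\cdot\mathsf M\chi\big]dZ-\big[a^2\tilde\chi\cdot B\chi\big]_0^d . \tag{C.10}
$$

The form $Q$ is symmetric on the dense subspace of $\mathfrak h$ where $\chi\in H^1$. For large $C$, the constraint and the trace inequality make $Q(u,u)+C\|u\|^2$ equivalent to the squared $H^1$ norm of $u$. Hence $Q$ defines a self-adjoint operator with compact resolvent.

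This operator is $\mathcal H$ with the boundary conditions $P=B\chi$. To see this, suppose that $Q(\tilde u,u)=\langle\tilde u,f\rangle$ for all $\tilde u$, with $f\in\mathfrak h$. Testing with compactly supported $\tilde\chi$ and $\tilde F=a^{-1}\int_0^Za\,\phi'\cdot\tilde\chi$ shows that $P\in H^1$, so Eq. (C.9) applies. Pairs with compactly supported $\tilde\chi$ are dense in $\mathfrak h$, and $\mathcal Hu-f\in\mathfrak h$, so $\mathcal Hu=f$. The boundary terms must then vanish separately.

We therefore have an orthonormal basis $u_j=(F_j,\chi_j)$ of scalar modes. Their eigenvalues $\mu_j^2$ are nonnegative because there is no tachyon.

**Sum rules.** Consider the pair

$$
u_*=(F_*,\chi_*)=\Big(k\zeta-\frac1\ell,\ \zeta\phi'\Big),\qquad \zeta=\frac{1-s}{a}. \tag{C.11}
$$

It is the multifield version of a zero-momentum solution in [10]. We have $\zeta(0)=1$, $\zeta(d)=0$ and $\zeta'=2F_*$. It follows that $u_*$ obeys Eq. (C.2) and that $P_*=\zeta\phi''$. Eq. (C.5) then gives $\mathcal Hu_*=0$ as a differential equation.

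For every $u\in\mathfrak h$,

$$
\langle u_*,u\rangle=\int_0^d\big[\zeta'aF+\zeta(aF)'\big]dZ=-F(0). \tag{C.12}
$$

Define

$$
\alpha_j=\frac\ell3F_j(0)^2=\frac\ell3\langle u_*,u_j\rangle^2 . \tag{C.13}
$$

Parseval's identity and Eq. (C.12) give

$$
\sum_j\alpha_j=\frac\ell3\|u_*\|^2=-\frac\ell3F_*(0)=\frac{1-\tau}3 . \tag{C.14}
$$

Since $u_*$ lies in the domain of $Q$, the spectral theorem and Eq. (C.9) give

$$
\sum_j\alpha_j\mu_j^2=\frac\ell3Q(u_*,u_*)=\frac\ell3\,\phi'\cdot(B_0\phi'-\phi'')\Big|_{Z=0}. \tag{C.15}
$$

Inserting $\phi'=\nabla U_0$ and $\phi''=4U_0\nabla U_0+\nabla V$ proves Eqs. (4.9) and (4.10).

**Point source.** Take $T_{00}=M\delta^3(\mathbf x)$ and pass to momentum space, where $\Box=-\lambda$ with $\lambda=\mathbf q^2$. Eq. (C.6) gives $\xi/\ell=-4\pi G_{\rm N}M/(3\lambda)$.

The tensor equation gives $h_{\mu\nu}(0)=-(2/\ell)D(\lambda)\,h_{\mu\nu}'(0)$. Up to a four-dimensional gauge transformation,

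$$
h_{00}(0)=\frac{32\pi}3G_{\rm N}M\,D(\lambda),\qquad h_{ij}(0)=\frac12h_{00}(0)\,\delta_{ij}. \tag{C.16}
$$

By Eq. (C.7), the combination $v=u+\xi u_*$ obeys the homogeneous boundary conditions. It also satisfies $(\mathcal H+\lambda)v=\lambda\xi u_*$. Expanding $v$ in modes and using Eqs. (C.12) and (C.13), we find

$$
X\equiv F(0)+k_0\xi=\frac\xi\ell\Big[1-3\lambda\sum_j\frac{\alpha_j}{\lambda+\mu_j^2}\Big]. \tag{C.17}
$$

The induced metric is $(1-2X)\eta_{\mu\nu}+h_{\mu\nu}(0)$, so $\Phi=-\frac12h_{00}-X$ and $\Psi=-\frac14h_{00}+X$. Explicitly,

$$
\Phi=-4\pi G_{\rm N}M\Big[\frac43D-\frac1{3\lambda}+\sum_j\frac{\alpha_j}{\lambda+\mu_j^2}\Big],\qquad \Phi+\Psi=-8\pi G_{\rm N}M\,D . \tag{C.18}
$$

The Fourier transform of these expressions is Eq. (4.8).

**Optimality of the upper bound.** The profile (3.5) has $k'>0$. We realize it with one scalar by the superpotential method [5]. Set $\phi'=\sqrt{k'}$, define $W$ by $W(\phi(Z))=k(Z)$, and for $\theta>0$ take

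$$
V=\tfrac12W_\phi^2-2W^2,\qquad U_0=W+\tfrac\theta2\big(\phi-\phi(0)\big)^2,\qquad U_d=W-\tfrac\theta2\big(\phi-\phi(d)\big)^2 . \tag{C.19}
$$

Then $\phi'=W_\phi$, and all the background equations hold.

With $\omega=W_{\phi\phi}$, we have $\phi''=\omega\phi'$, and Eq. (C.5) reads $\mathsf M=\omega'+\omega^2-4k\omega$. Completing the square in Eq. (C.10) gives

$$
Q(u,u)=\int_0^da^2(P-\omega\chi)^2dZ+\theta\big[\chi(0)^2+a(d)^2\chi(d)^2\big]\ge0 . \tag{C.20}
$$

If $Q(u,u)=0$, then $f=\chi/\phi'$ vanishes at both ends and obeys $f'=2F$. The constraint becomes $(af')'=2a\phi'^2f$. Multiplying by $f$ and integrating gives $f=0$, so $u=0$. The model is therefore stabilized.

By Eq. (C.15), $\bar\mu^2=\ell\,\theta\,\phi'(0)^2/(1-\tau)$. As $\theta\to0$, Eq. (4.11) gives $\Sigma(r)\to(1-\tau)/3$. Letting $\epsilon\to0$ afterwards gives $\Delta(r)\to\Delta_{\rm II}(r)$. Thus $\Delta_{\rm N}(r)$ approaches the upper bound in Eq. (4.12).
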